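\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title[A simpler proof of the density of periodic configurations]
{A simpler proof of the density of periodic configurations in strongly
irreducible subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X \subset A^G$ be a strongly irreducible subshift of finite type over a
residually finite group $G$. Ceccherini-Silberstein and Coornaert showed that
if $X$ has one periodic configuration, then its periodic configurations are
dense. We give a simpler proof, in which the approximating configuration is the
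repetition of a single pattern of $X$ and lies in $X$ by construction.
We also shorten the proof of the theorem of Bertrand and Weiss on strongly
irreducible subshifts over $\Z$.
\end{abstract}
\maketitle

\section{Introduction}

Let a group $G$ act by homeomorphisms on a compact space $X$. The points with
finite orbit are said to be \emph{periodic}, and a good deal can be said about
the system once they are known to be dense. For a subshift, density implies that
injective endomorphisms are onto and that the automorphism group is residually
finite (see \cite{fiorenzi} and \cite[Proposition 2.1]{cc-density}). This note
is about the proofs of two criteria for density. We begin with the terms needed
to state them.

Given a group $G$ and a finite set $A$, the maps $x \colon G \to A$ are called
\emph{configurations}. They form the space $A^G$, which carries the product of
the discrete topologies and the shift action $gx(h) := x(g^{-1}h)$.
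A \emph{subshift} is a subset $X \subset A^G$ that is closed and invariant.
It is \emph{of finite type} if
\begin{equation}
\label{e:sft}
X = \{x \in A^G : (gx)\vert_\Omega \in \PP \text{ for all } g \in G\}
\end{equation}
for some finite set $\Omega \subset G$, called a \emph{defining window}, and some
$\PP \subset A^\Omega$. It is \emph{strongly irreducible} if there is a finite
set $\Delta \subset G$ with the following gluing property:
\begin{quote}
for all $x_1,x_2 \in X$ and all finite sets $\Omega_1,\Omega_2 \subset G$ with
$\Omega_1 \cap \Omega_2\Delta = \varnothing$, some $z \in X$ agrees with $x_1$ on
$\Omega_1$ and with $x_2$ on $\Omega_2$.
\end{quote}
The group $G$ is \emph{residually finite} if each element other than $1_G$ lies
outside some subgroup of finite index. No countability assumption is made on
$G$.

Our main purpose is to give a simpler proof of the following theorem of
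Ceccherini-Silberstein and Coornaert \cite[Theorem 1.1]{cc-density}.

\begin{theorem}
\label{t:main}
Let $A$ be a finite set, $G$ a residually finite group, and $X \subset A^G$ a
strongly irreducible subshift of finite type. If some configuration of $X$ is
periodic, then the periodic configurations form a dense subset of $X$.
\end{theorem}

As noted in \cite{cc-density}, the case $G = \Z^d$ is due to Lightwood
\cite[Lemma 5.4]{lightwood}. The theorem is stated for infinite alphabets by
Phung \cite[Section 10]{phung}, and it is quoted from \cite{cc-density} by
Poirier and Salo \cite{poirier-salo}. The proof in \cite{cc-density} is the
simplest one we have found in the literature. It glues a given pattern to a
periodic configuration $x_0$ along a collar between two nested neighborhoods of
the pattern. It then embeds the outer neighborhood in a finite quotient of $G$,
and builds a configuration out of two sources, the glued configuration and $x_0$.
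The main step is to verify that the result belongs to $X$. This is done by a case
distinction on the position of the window, and the thickness of the collar is
chosen to make that verification work.

We keep from \cite{cc-density} the plan of gluing once and repeating along a
subgroup, but we make the choices in the opposite order. The subgroup comes
first, and the gluing takes place along the boundary of one of its fundamental
domains. The periodic configuration is then copied from a single element $z$ of
$X$, and each of its windows is a translate of a window of $z$. The collar, the
normal subgroups, the quotient and the case distinction all disappear, and no new
tool replaces them. One only has to observe that overlapping copies agree, which
holds because they all show $x_0$ on the overlaps.

The underlying picture is classical. Over $\Z$ one repeats a word whose two ends
match, and over $\Z^d$ a box whose opposite faces match. Repeating the pattern on
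a fundamental domain is also the usual way to treat the full shift over a
residually finite group (cf. \cite[Theorem 2.7.1]{cc-book}, \cite{fiorenzi}).

Over $\Z$, strong irreducibility alone implies density. This was proved by
Bertrand \cite{bertrand} and independently by Weiss, whose argument appears in
\cite[Theorem 5.1]{cc-density} for the larger class of \emph{W-subshifts}. These
are the irreducible subshifts that satisfy the hypothesis of the next statement,
where $L(X)$ denotes the set of finite words occurring in configurations of $X$.

\begin{theorem}
\label{t:Z}
Let $A$ be a finite set, $X \subset A^\Z$ a subshift, and $n \geq 0$ an integer.
Assume that for each $u \in L(X)$ there is a word $c$ of length at most $n$ with
$ucu \in L(X)$. Then the periodic configurations form a dense subset of $X$.
\end{theorem}

\begin{corollary}[Bertrand, Weiss]
\label{c:Z}
Periodic configurations are dense in every strongly irreducible subshift over
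$\Z$ with finite alphabet.
\end{corollary}

The two ideas in our proof of Theorem \ref{t:Z}, stabilizing the connecting word
and doubling, are those of Weiss. We let the doubling itself produce the
stabilization. This removes the preliminary choice of an extremal word, the final
step in which an arbitrary word is joined to it, and the irreducibility
hypothesis.

Section \ref{s:background} records two elementary facts. Theorem \ref{t:main} is
proved in Section \ref{s:proof}, and Theorem \ref{t:Z} and its corollary in
Section \ref{s:Z}. The last section contains some remarks and two questions.
None of the proofs relies on a cited result.

\section{Background material}
\label{s:background}

\subsection{Subgroups and transversals}
A \emph{transversal} of a subgroup $H \subset G$ is a set $T \subset G$ that meets
each coset $Hg$ exactly once. Equivalently, the sets $hT$, $h \in H$, partition
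$G$. Residual finiteness will be used in the following standard form.

\begin{lemma}
\label{l:transversal}
Let $K$ be a finite-index subgroup of a residually finite group $G$, and let
$S \subset G$ be finite. Then some finite-index subgroup $H \subset K$ has a
transversal containing $S$.
\end{lemma}

\begin{proof}
For each pair of distinct elements $s,s' \in S$, take a finite-index subgroup not
containing $s's^{-1}$. Let $H$ be the intersection of these subgroups with $K$.
The cosets $Hs$, $s \in S$, are distinct, so $S$ extends to a transversal.
\end{proof}

\subsection{Subshifts}
A configuration $x$ is fixed by a subgroup $H$ when $x(hg) = x(g)$ for all
$h \in H$ and $g \in G$. It is periodic exactly when it is fixed by a subgroup of
finite index. Every finite set $\Omega'$ containing a defining window $\Omega$ is
again a defining window: in \eqref{e:sft}, replace $\PP$ by the set of elements of
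$A^{\Omega'}$ whose restriction to $\Omega$ is in $\PP$.

\section{Proof of Theorem \ref{t:main}}
\label{s:proof}

Let $x_0 \in X$ be periodic and let $\Delta$ have the gluing property. Given
$x \in X$ and a finite set $\Omega \subset G$, we must find a periodic $y \in X$
that agrees with $x$ on $\Omega$. We may enlarge $\Omega$, so we assume that it is
nonempty and that \eqref{e:sft} holds.

By Lemma \ref{l:transversal}, there is a finite-index subgroup $H$ fixing $x_0$
with a transversal $T$ containing $1_G$ and $\Omega\Delta^{-1}\Omega^{-1}$. Its
boundary
\[
B := T\Omega \cap (G \setminus T)\Omega
\]
is finite, and $\Omega \cap B\Delta = \varnothing$ because $g\Omega\Delta$ meets
$\Omega$ only for $g \in \Omega\Delta^{-1}\Omega^{-1} \subset T$. Hence some
$z \in X$ agrees with $x$ on $\Omega$ and with $x_0$ on $B$. Define $y$ on
$G = HT\Omega$ by
\begin{equation}
\label{e:y}
y(hw) := z(w) \qquad (h \in H,\ w \in T\Omega).
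\end{equation}
This is unambiguous. Indeed, if $hw = h'w'$ with $h \neq h'$, then
$w \in h^{-1}h'T\Omega \subset (G \setminus T)\Omega$, so that $w \in B$, and
likewise $w' \in B$. Thus $z(w) = x_0(w) = x_0(w') = z(w')$, as $H$ fixes $x_0$.

By \eqref{e:y}, the configuration $y$ is fixed by $H$, it agrees with $x$ on
$\Omega \subset T\Omega$, and it lies in $X$ since
$(g^{-1}y)\vert_\Omega = (t^{-1}z)\vert_\Omega \in \PP$ for every
$g = ht \in HT = G$.
\qed

\section{Density of periodic configurations over $\Z$}
\label{s:Z}

\begin{proof}[Proof of Theorem \ref{t:Z}]
By shift invariance, it is enough to show that each nonempty word $u_0 \in L(X)$
occurs in a periodic configuration of $X$. Put a total order on the finite set of
words of length at most $n$. For $k \geq 0$, let $c_k$ be the least such word with
$u_kc_ku_k \in L(X)$, and set $u_{k+1} := u_kc_ku_k$.

The word $u_{k+1}c_{k+1}u_{k+1} \in L(X)$ contains $u_kc_{k+1}u_k$, so
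$c_k \leq c_{k+1}$. Therefore $c_k$ has a constant value $c$ from some index $m$
on. For $k \geq m$ we have $u_{k+1}c = (u_kc)^2$, whence
\[
(u_mc)^{2^j} = u_{m+j}\,c \in L(X) \qquad (j \geq 0).
\]
Since $X$ is closed and invariant, it contains the periodic configuration obtained
by repeating $u_mc$. This word begins with $u_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Z}]
Let $\Delta \subset \{-n,\dots,n\}$ have the gluing property. Two copies of a word
$u \in L(X)$, placed on intervals separated by $n$ sites, can be glued. So
Theorem \ref{t:Z} applies.
\end{proof}

\section{Concluding remarks and open questions}
\label{s:remarks}

\begin{remark}
Section \ref{s:proof} uses neither the finiteness of $A$ nor compactness. It
therefore also proves the version of Theorem \ref{t:main} stated in \cite{phung}.
\end{remark}

\begin{remark}
Strong irreducibility served only to produce $z$. Let $X$ be any subshift of
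finite type over a residually finite group, and let $z \in X$ agree with a
periodic $x_0 \in X$ outside a finite set $F$. Given a nonempty defining window
$\Omega$, choose $H$ fixing $x_0$ and $T$ containing $1_G$ and $F\Omega^{-1}$.
Then $B$ misses $F$, and \eqref{e:y} gives a periodic $y \in X$ that agrees with
$z$ on $\Omega$. Thus every such $z$ is a limit of periodic configurations of $X$.
In particular, strong irreducibility may be replaced in Theorem \ref{t:main} by
the eventual filling property of Salo \cite{salo-gates}, who studies local
modifications repeated along finite-index subgroups in that setting.
\end{remark}

Theorem \ref{t:main} does not produce the first periodic configuration. Hochman
\cite{hochman} has constructed nonempty strongly irreducible subshifts over
$\Z^d$, $d \geq 2$, that have none, so Corollary \ref{c:Z} does not extend to
higher rank. Salo \cite{salo-periodic} deduced that the automorphism group of a
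strongly irreducible subshift over $\Z^2$ need not be residually finite. These
results answer two of the questions in \cite{cc-density}. The following one is
discussed in \cite{cc-density}, \cite{hochman} and \cite{poirier-salo}, and we
know of no solution.

\begin{question}
For $d \geq 3$, must a nonempty strongly irreducible subshift of finite type over
$\Z^d$ have a periodic configuration?
\end{question}

The finite type hypothesis is used only in the last line of Section
\ref{s:proof}. We do not know whether it can be dropped.

\begin{question}
If a strongly irreducible subshift over $\Z^2$ has a periodic configuration, are
its periodic configurations dense?
\end{question}

\end{document}
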